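\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rmC}{{\rm C}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{L\'evy-type processes: the critical smoothness of a symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}
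\maketitle

{\small\noindent{\bf Abstract:}~ A symbol $q(x,\xi)$ on $\R^d$ which has more than $d/2$ derivatives in $x$, each controlled by the symbol itself, determines a unique L\'evy-type process. We prove that the exponent $d/2$ is sharp in every dimension. For each $s<d/2$ there is a real L\'evy exponent and a real perturbation of it, arbitrarily small in $\rmC^s$ uniformly in $\xi$, for which the martingale problem is ill-posed and no Feller process exists. The required number of derivatives still grows linearly with $d$ if the symbol is bounded below by some power of $|\xi|$. In contrast, any H\"older exponent is enough for symbols comparable to $|\xi|^\alpha$, whatever the shape of the jump measure.}\\
{\small\noindent{\bf Key words:}~ L\'evy-type processes, symbol, martingale problem, Feller processes, discrete schemes, oscillatory integrals}\\
{\small\noindent{\bf MSC2020 Subject Classification:}~ Primary 60J35; Secondary 60J76, 60G53, 47G30, 42B20}

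\section{Introduction}

A L\'evy-type process on $\R^d$ imitates, near each point $x$, a L\'evy process with characteristic exponent $q(x,\cdot)$. The function $q$ is its symbol. Gradinaru and Haugomat \cite{GH} showed that the Euler scheme with L\'evy increments, like any other consistent discrete scheme, converges as soon as the martingale local problem associated to $q$ is well-posed. This leads back to the basic question of the theory: which properties of a symbol guarantee that it defines one process?

The known answers are of two kinds.
\begin{itemize}
\item If the jump measure has a prescribed structure, very little regularity in $x$ is needed. Continuity is enough in the presence of a non-degenerate diffusion part (Stroock \cite{St75}). Dini or H\"older continuity is enough for many stable-like operators (Bass \cite{Ba88}, Jin \cite{Ji18}, K\"uhn \cite{Ku17}, Knopova, Kulik and Schilling \cite{KKS21}).
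\item If one only assumes that $q(x,\cdot)$ and its derivatives in $x$ are controlled by a fixed, but general, L\'evy exponent $\psi$, then the number of derivatives used grows with the dimension. This is the approach of Jacob \cite{Ja94} and Hoh \cite{Ho94,Ho98}, who consider real symbols with $\psi(\xi)\geq c|\xi|^\alpha$ at infinity. Kallsen and Kr\"uhner \cite{KK20} gave a Fourier-analytic criterion of this kind with no growth assumption. Their method works with any smoothness $s>d/2$ (see Theorem \ref{thmWiener}).
\end{itemize}
The contrast suggests that the smoothness required in the second approach is a by-product of Fourier analysis. Our main result, Theorem \ref{thmMain}, shows that it is necessary, and that \emph{the critical smoothness is exactly $d/2$}. For every $s<d/2$ and $\eps>0$ we construct a real L\'evy exponent $\psi$ and a real symbol $q$ with
\[
\sup_\xi\|q(\cdot,\xi)-\psi(\xi)\|_{\rmC^s(\R^d)}\leq\eps
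\]
whose martingale problem has several solutions, and which is the symbol of no Feller process. Thus $\rmC^1$ regularity does not suffice in dimension $3$, $\rmC^2$ regularity does not suffice in dimension $5$, and so on. For $s<d/24$ the example also satisfies the growth condition of Jacob and Hoh.

We complete the picture by showing that the obstruction disappears when the symbol has a single order. If $q$ is comparable to $|\xi|^\alpha$, H\"older continuity of the symbol, with any exponent, implies well-posedness (Theorem \ref{thmHolder}). No regularity of the jump kernel is assumed there. The closest results known to us, \cite{KKS21} and the Schauder estimates of Fern\'andez-Real and Ros-Oton \cite{FR24}, put their continuity assumptions on the kernel. We do not settle the case $s=d/2$, nor the exact threshold under the sole growth condition $\psi(\xi)\geq c|\xi|^\alpha$.

Earlier examples of non-uniqueness have a different origin. Those of Nadirashvili \cite{Na97} for elliptic diffusions and of Barlow, Bass, Chen and Kassmann \cite{BBCK09} for jump processes have discontinuous coefficients. Kallsen and Kr\"uhner \cite{KK20} found analytic symbols without uniqueness, but these are not controlled by a fixed exponent in the above sense.

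Our construction rests on the following observation. A jump law can be concentrated on thin, closely spaced, curved layers while its Fourier transform hardly changes: for layers of frequency $a$ the change is of order $a^{-d/2}$. So the jumps may depend on the position at scale $1/a$, and the symbol remains bounded in $\rmC^s$ as long as $s<d/2$. We use such jumps to store a sign in the position of the process and to pass it from each scale to the next coarser one. A sign written at an arbitrarily fine scale then becomes macroscopic before time $1$. The kernels are a variant of Riesz products. The exponent $d/2$ is also familiar from the ${\rm L}^2$ theory of non-smooth pseudo-differential operators (Coifman and Meyer \cite{CM78}); the difficulty here is to respect positivity and to act on the law of the process.

The paper is organised as follows. Section 2 fixes the notation. Section 3 contains the main theorem and its proof. The two sufficient conditions are proved in Section 4. The standard results that we use are stated in the appendix.

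\section{Symbols and martingale local problems}

A L\'evy exponent is a function $\psi$ such that $\Ebf[e^{i\xi\cdot Y_t}]=e^{-t\psi(\xi)}$ for some L\'evy process $Y$ in $\R^d$. A \emph{symbol} is a continuous function $q:\R^d\times\R^d\to\mathbb{C}$ such that each $q(x,\cdot)$ is a L\'evy exponent. Let $\rmC_b^\infty$ be the space of smooth functions which are bounded together with all their derivatives. For $f\in\rmC^\infty_b$, let $Lf(x)$ be the value at $x$ of the generator of the L\'evy process with exponent $q(x,\cdot)$, applied to $f$. In particular $L$ maps $e^{i\xi\cdot x}$ to $-q(x,\xi)e^{i\xi\cdot x}$.

As in \cite{GH}, a law $\Pbf$ on the space of possibly exploding c\`adl\`ag paths solves the \emph{martingale local problem} for $q$ if
\[
f(X_{t\wedge\tau^U})-\int_0^{t\wedge\tau^U}Lf(X_u)\,\d u
\]
is a $\Pbf$-martingale for all $f\in\rmC^\infty_c(\R^d)$ and all bounded open sets $U$. Here $\tau^U$ is the first time at which $X_t$ or $X_{t-}$ is outside $U$. A solution exists from every starting point (\cite{GH}, Theorem 2.1). The problem is \emph{well-posed} if this solution is always unique. In that case the solutions form a locally Feller family and the Euler scheme converges to it (\cite{GH}, Theorems 3.2 and 4.5).

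For $s>0$ we denote by $\|\cdot\|_{\rmC^s}$ the usual H\"older norm, which includes the derivatives of order at most $s$.

\begin{definition}[Relative smoothness]\label{defRel}
A symbol $q$ is \emph{of relative class $\rmC^s$} if each $x_0\in\R^d$ is the centre of a ball $B$ such that
\[
\sup_{\xi\in\R^d}\frac{\|q(\cdot,\xi)\|_{\rmC^s(B)}}{1+|q(x_0,\xi)|}<\infty.
\]
\end{definition}

This condition contains the usual ellipticity requirement, since it makes $1+|q(x,\xi)|$ comparable to $1+|q(x_0,\xi)|$ for $x$ near $x_0$. Throughout the paper $\chi:\R^d\to[0,1]$ is a smooth function, equal to $1$ on $\{|x|\leq2\}$ and supported in $\{|x|<3\}$.

\section{Symbols with fewer than $d/2$ derivatives}

\begin{theorem}[Sharpness of the exponent $d/2$]\label{thmMain}
Let $d\geq1$, $0<s<d/2$ and $\eps>0$. There exist a real L\'evy exponent $\psi$, tending to infinity at infinity, and a real symbol $q$, equal to $\psi$ for $|x|\geq3$, such that
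\begin{equation}\label{eqSmall}
\sup_{\xi\in\R^d}\|q(\cdot,\xi)-\psi(\xi)\|_{\rmC^s(\R^d)}\leq\eps
\end{equation}
and such that:
\begin{enumerate}
\item[a)] the martingale local problem for $q$ has at least two solutions starting from $0$;
\item[b)] no family $(\Pbf_x)_x$ of solutions, with $\Pbf_x$ starting from $x$, is weakly continuous at $0$, and no extension of $(L,\rmC^\infty_c(\R^d))$ generates a Feller semi-group.
\end{enumerate}
If $s<d/24$, one can moreover have $\psi(\xi)\geq c|\xi|^\alpha$ for large $|\xi|$, with some $c,\alpha>0$.
\end{theorem}

\begin{remark}
By \eqref{eqSmall}, $q$ is of relative class $\rmC^s$ and $q(x,\xi)/\psi(\xi)\to1$ as $|\xi|\to\infty$, uniformly in $x$. Together with Theorem \ref{thmWiener} below, this shows that relative class $\rmC^s$ implies well-posedness if $s>d/2$ and does not if $s<d/2$.
\end{remark}

\begin{remark}
The failure cannot be repaired by choosing a good scheme. Suppose that approximating laws satisfy $\Pbf^n_{x_n}\to\Pbf_x$ whenever $x_n\to x$, which is the convergence obtained in Theorem 3.2 of \cite{GH}. A diagonal argument shows that $x\mapsto\Pbf_x$ is continuous. By b), no scheme converges in this sense to solutions of the martingale local problem for $q$.
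\end{remark}

We first construct $q$. The theorem will then follow from an estimate of oscillatory integrals and from a description of all the solutions issued from certain points near $0$.

\medskip\noindent{\sl Parameters.} We choose $\theta>1$, an integer $K\geq1$ and $\omega>0$ such that
\begin{equation}\label{eqPar}
\theta^{-K}<\omega<\theta^{1-K},\qquad\omega<1-\frac1\theta,\qquad s\theta<\frac d2(1-3\omega),
\end{equation}
and we set $a_j:=\exp(\theta^j)$. Two regimes are treated together.
\begin{itemize}
\item[(I)] For $s<d/2$, take $\theta$ close to $1$ and then $K$ large. Put $\Lambda_k:=2^k$ and $\bar k:=2k$.
\item[(II)] For $s<d/24$, take $\theta=6$, $K=1$ and $\omega$ slightly larger than $1/6$. Put $\Lambda_k:=a_k^\gamma$, with a small $\gamma>0$, and $\bar k:=k$.
\end{itemize}
We call $b(j):=\lceil j/K\rceil$ the \emph{block} of the index $j$, and we define
\begin{gather*}
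\rho_k:=a_{kK}^{-\omega},\qquad\delta_j:=\Lambda_{b(j)}^{-2},\qquad D_j:=\lceil\delta_j^{-3}\rceil,\\
I_k:=\{j\in\Z\,|\,(k-1)K<j\leq\bar kK\},\qquad J_k:=\{j\in\Z\,|\,kK\leq j\leq\bar kK\}.
\end{gather*}
Only the levels $k\geq k_0$ and the indices $j>(k_0-1)K$ are used, where $k_0$ is large.

In this section $C$ and $\eta$ denote positive constants depending only on $d,s,\theta,K,\omega$. We write $N_k$ for any quantity bounded by $B_k^C$, where $B_k:=\prod_{l=1}^{\bar k+1}(2\Lambda_l)$. Examples are $\Lambda_{k+1}$, the product $\prod_{j\in I_k}(2D_j)$, and $\delta_j^{-1}$ for $j\leq\bar kK+1$. In regime (I) we have $\log B_k=O(k^2)$, and in regime (II) we have $B_k\leq a_k^{9\gamma}$ for large $k$. The proof involves finitely many constants. Hence, taking $\gamma$ small and then $k_0$ large, we may assume that every product $N_ka_{kK}^{-\eta}$ met below satisfies
\begin{equation}\label{eqNegl}
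N_ka_{kK}^{-\eta}\leq a_{kK}^{-\eta/2},\qquad k\geq k_0.
\end{equation}
We may also assume that
\[
\delta_j\leq\tfrac1{32},\quad a_{j+1}\geq2a_j,\quad\Lambda_{k+1}\geq2\Lambda_k,\quad\Lambda_{k+1}\rho_{k+1}\leq\tfrac12\Lambda_k\rho_k.
\]
In particular $\rho_{k+1}\leq\rho_k/4$. A quantity is said to be \emph{small} if it is bounded by a function of $k_0$ which tends to $0$ as $k_0\to\infty$.

\medskip\noindent{\sl Registers.} Let $\T:=\R/\Z$ and ${\rm e}(t):=e^{2\pi it}$. Define
\[
\Phi(x):=\sum_{l=1}^d(e^{x_l}-1),\qquad\vartheta_j(x):=a_j\Phi(x)\bmod1\ \in\T.
\]
We call $\vartheta_j$ the $j$-th \emph{register}. A value of this register is \emph{marked $\pm$} if it is within $\delta_j$ of $\pm1/4$. It is \emph{clear} if its distance to both $1/4$ and $-1/4$ is at least $4\delta_j$.

Let $w_j:\T\to[0,1]$ be smooth, equal to $1$ within $2\delta_j$ of $0$, equal to $0$ at distance $3\delta_j$ or more, and such that $|w_j^{(m)}|\leq C_m\delta_j^{-m}$. Set
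\[
v_j^\pm(x):=\chi(x)\,w_j\big(\vartheta_j(x)\mp\tfrac14\big),\qquad
\pi_j^\pm:=v_j^\pm+(1-v_j^+-v_j^-)\,v_{j+1}^\pm.
\]
Then $\pi_j^\pm\geq0$ and $\pi_j^++\pi_j^-\leq1$. These weights express the following rule: register $j$ keeps its mark if it has one, and otherwise it copies register $j+1$. With the Fej\'er kernel $F_D(t):=\sum_{|n|<D}(1-|n|/D){\rm e}(nt)\geq0$, define a probability density on $\T$ by
\[
g_{j,x}(t):=1+\sum_\pm\pi_j^\pm(x)\Big(F_{D_j}\big(t\mp\tfrac14\big)-1\Big)=:\sum_{|n|<D_j}c_{j,n}(x)\,{\rm e}(nt).
\]
Note that $c_{j,0}=1$, that $|c_{j,n}|\leq1$, and that $c_{j,n}$ is supported in $\{|x|<3\}$ for $n\neq0$.

\medskip\noindent{\sl The symbol.} Let $\mu_k$ be the uniform probability on $\{y\,|\,\rho_k\leq|y_l|\leq2\rho_k\text{ for all }l\}$. Set
\[
\nu_k(x,\d y):=\prod_{j\in J_k}g_{j,x}\big(\vartheta_j(x+y)\big)\,g_{j,x}\big(\vartheta_j(x-y)\big)\;\mu_k(\d y).
\]
This measure is non-negative and symmetric in $y$. Finally, put
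\[
\psi(\xi):=\sum_{k\geq k_0}\Lambda_k\int(1-\cos\xi\cdot y)\,\mu_k(\d y),\qquad
q(x,\xi):=\sum_{k\geq k_0}\Lambda_k\int(1-\cos\xi\cdot y)\,\nu_k(x,\d y).
\]
The function $\psi$ is a L\'evy exponent because $\sum\Lambda_k\rho_k<\infty$. Lemma \ref{lmLand} below gives $\nu_k(x,\R^d)\leq2$, so $q$ is a symbol.

For integer vectors $\bn=(n_j)_{j\in I_k}$ and $\bm=(m_j)_{j\in I_k}$, let $U:=\sum n_ja_j$, $V:=\sum m_ja_j$ and
\[
O_{\bn,\bm}(x,\xi):=\int e^{i\xi\cdot y}\,{\rm e}\big(U\Phi(x+y)+V\Phi(x-y)\big)\,\mu_k(\d y).
\]
If $(\bn,\bm)\neq0$, its \emph{top index} is the largest $j$ such that $(n_j,m_j)\neq(0,0)$.

\begin{lemma}[Oscillatory integrals]\label{lmOsc}
Suppose that $|n_j|,|m_j|\leq2D_j$ for all $j\in I_k$ and that the top index $j^*$ belongs to $J_k$. Then, for $|x|\leq3$, $\xi\in\R^d$ and $|\beta|\leq\lceil s\rceil$,
\[
|\partial_x^\beta O_{\bn,\bm}(x,\xi)|\leq N_k\,a_{j^*}^{|\beta|-(1-3\omega)d/2}.
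\]
\end{lemma}

\begin{lemma}[Effect of one jump]\label{lmLand}
For all $x$ we have $1/2\leq\nu_k(x,\R^d)\leq2$. Let $|x|\leq3$ and $j\in I_k$.
\begin{enumerate}
\item[i)] If $j\notin J_k$, or if $\pi_j^+(x)=\pi_j^-(x)=0$, then $\nu_k(x,\{y\,|\,\vartheta_j(x+y)\text{ is not clear}\})\leq C\delta_j$.
\item[ii)] If $j\in J_k$ and $\pi_j^\pm(x)=1$, then $\nu_k(x,\{y\,|\,\vartheta_j(x+y)\text{ is not marked }\pm\})\leq C\delta_j$.
\end{enumerate}
\end{lemma}

The register $j_0:=k_0K$ is the macroscopic one. We observe it through $h:=v^+_{j_0}-v^-_{j_0}$, a smooth compactly supported function with $|h|\leq1$. For $n\geq k_0$, let
\[
x_n^\pm:=\Big(\log\Big(1\pm\frac1{4a_{nK}}\Big),0,\dots,0\Big).
\]
These points tend to $0$. At $x_n^\pm$ the register $nK$ equals $\pm1/4$. The registers $j<nK$ are within $1/8$ of $0$, so they are clear.

\begin{proposition}[Propagation of a sign]\label{propSign}
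If $k_0$ is large enough, then for every $n\geq k_0$ and every solution $\Pbf$ starting from $x_n^\pm$,
\[
\Pbf\big(h(X_t)=\pm1\text{ for all }t\in[\tfrac12,1]\big)\geq\tfrac34.
\]
\end{proposition}

We postpone the proofs of these three statements.

\begin{proof}[Proof of Theorem \ref{thmMain}]
{\sl Step 1) The estimate \eqref{eqSmall}.} Expand the product which defines $\nu_k$. The constant term gives $\mu_k$, and both measures are symmetric, so
\[
q(x,\xi)-\psi(\xi)=\sum_{k\geq k_0}\Lambda_k\sum_{(\bn,\bm)\neq0}C_{\bn,\bm}(x)\big(O_{\bn,\bm}(x,0)-O_{\bn,\bm}(x,\xi)\big),
\qquad C_{\bn,\bm}:=\prod_{j\in J_k}c_{j,n_j}c_{j,m_j}.
\]
The inner sum runs over the vectors supported by $J_k$ with $|n_j|,|m_j|<D_j$. It has $N_k$ terms.

Consider a term with top index $j^*$. The function $C_{\bn,\bm}$ is supported in $\{|x|<3\}$. Its factors with $j>j^*$ equal $1$, so it involves no register beyond $j^*+1$. By the Leibniz rule, $|\partial^\beta C_{\bn,\bm}|\leq N_ka_{j^*+1}^{|\beta|}$ for $|\beta|\leq\lceil s\rceil$. Since $a_{j^*+1}=a_{j^*}^\theta$, Lemma \ref{lmOsc} gives
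\[
|\partial_x^\beta(C_{\bn,\bm}O_{\bn,\bm})|\leq N_k\,a_{j^*}^{\theta|\beta|-(1-3\omega)d/2}.
\]
Interpolating between integer orders and using \eqref{eqPar}, we get
\[
\|C_{\bn,\bm}O_{\bn,\bm}(\cdot,\xi)\|_{\rmC^s}\leq N_k\,a_{j^*}^{\theta s-(1-3\omega)d/2}\leq N_k\,a_{kK}^{-\eta}.
\]
By \eqref{eqNegl}, the left-hand side of \eqref{eqSmall} is at most $\sum_{k\geq k_0}a_{kK}^{-\eta/2}$, which is small.

\smallskip\noindent{\sl Step 2) Growth of $\psi$.} The characteristic function of $\mu_k$ is $\prod_l\phi(\rho_k\xi_l)$, with $\phi(t)=(\sin2t-\sin t)/t$. Since $\sup_{|t|\geq1}|\phi(t)|<1$, we have $\psi(\xi)\geq c\Lambda_k$ whenever $\max_l|\xi_l|\geq1/\rho_k$. So $\psi$ tends to infinity. In regime (II) we have $\Lambda_k=\rho_{k+1}^{-\alpha}$ with $\alpha:=\gamma/(6\omega)$. Choosing $k$ such that $1/\rho_k\leq\max_l|\xi_l|<1/\rho_{k+1}$ gives $\psi(\xi)\geq c|\xi|^\alpha$, with another $c>0$.

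\smallskip\noindent{\sl Step 3) Conclusion.} The functional $H(X):=\int_{1/2}^1h(X_t)\,\d t$ is bounded and continuous for the Skorokhod topology. By Proposition \ref{propSign}, every solution starting from $x_n^\pm$ satisfies
\[
\pm\Ebf[H]\geq\tfrac14\qquad\text{and}\qquad\pm\Ebf[h(X_1)]\geq\tfrac12.
\]
By Lemma \ref{lmFrozen}, such solutions converge along subsequences to solutions $\Pbf^\pm$ starting from $0$. The expectations of $H$ under $\Pbf^+$ and $\Pbf^-$ have opposite signs, which proves a). The same inequality shows that no family of solutions is continuous at $0$. Finally, a Feller semi-group $(T_t)$ whose generator extends $L$ would provide a family of solutions. Then $\pm T_1h(x_n^\pm)\geq1/2$ for all $n$, which contradicts the continuity of $T_1h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmOsc}]
Write $a:=a_{j^*}$ and $\rho:=\rho_k$, and note that $\rho\geq a^{-\omega}$. Let $G(t):=Ue^t+Ve^{-t}$. Up to a constant factor of modulus one, $O_{\bn,\bm}$ is the product over $l$ of the integrals
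\[
\frac1{2\rho}\int_{\rho\leq|t|\leq2\rho}e^{i\xi_lt}\,{\rm e}\big(e^{x_l}G(t)\big)\,\d t.
\]
The second derivative of the phase in $t$ is $2\pi e^{x_l}G(t)$, so we look for a lower bound on $|G|$.

Put $n:=n_{j^*}$ and $m:=m_{j^*}$. We have
\[
ne^t+me^{-t}=(n+m)\cosh t+(n-m)\sinh t.
\]
If $n+m=0$, then $|n-m|\geq2$ and the modulus is at least $2\rho$. If $n+m\neq0$, the modulus is at least $1-4D_{j^*}\sinh(2\rho)$, which exceeds $2\rho$ by \eqref{eqNegl}. The indices $j<j^*$ contribute at most $N_ka^{1/\theta}$ to $|G|$. Since $1/\theta<1-\omega$, this is at most $a\rho$, again by \eqref{eqNegl}. Therefore
\[
|G(t)|\geq a\rho\qquad\text{for }\rho\leq|t|\leq2\rho.
\]

Differentiating $\beta_l$ times in $x_l$ multiplies the integrand by a polynomial of degree $\beta_l$ in $e^{x_l}G(t)$. As $|G|+|G'|\leq N_ka$, the supremum and the total variation of this factor are at most $N_ka^{\beta_l}$. By van der Corput's lemma (Lemma \ref{lmVdC}), the differentiated integral is bounded by
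\[
N_k\,a^{\beta_l}\rho^{-1}(a\rho)^{-1/2}\leq N_k\,a^{\beta_l-(1-3\omega)/2}.
\]
It remains to take the product over $l$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmLand}]
For $|x|\geq3$ we have $\nu_k(x,\cdot)=\mu_k$. Let $|x|\leq3$ and $j\in I_k$. Set $g:=g_{j,x}$ if $j\in J_k$, and $g:=1$ otherwise. We claim that
\begin{equation}\label{eqMarg}
\int P\big(\vartheta_j(x+y)\big)\,\nu_k(x,\d y)=\int_\T P(t)g(t)\,\d t+O(N_ka_{kK}^{-\eta})
\end{equation}
for every trigonometric polynomial $P$ of degree at most $D_j$ whose coefficients are bounded by $N_k$.

Expand $P$ and the density of $\nu_k$. We obtain $N_k$ terms, each of which is a multiple of some $O_{\bn,\bm}(x,0)$ with a coefficient bounded by $N_k$. By Lemma \ref{lmOsc}, the terms whose top index lies in $J_k$ contribute $O(N_ka_{kK}^{-\eta})$. If $j\in J_k$, the remaining terms have $(\bn,\bm)=0$ and their sum is $\int Pg$. If $j\notin J_k$, their sum is $\int P(\vartheta_j(x+y))\mu_k(\d y)$. An integration by parts in $y_1$ shows that this equals $\int P+O(N_k/(a_j\rho_k))$. Moreover $a_j\rho_k\geq a_{kK}^{\theta^{1-K}-\omega}$, and this exponent is positive by \eqref{eqPar}. This proves \eqref{eqMarg}. Since $\delta_j^{-1}=N_k$, the error term is at most $\delta_j$.

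The choice $P=1$ gives the bounds on the total mass.

In case i) we have $g=1$. Let $D':=\lfloor1/(8\delta_j)\rfloor$. For $|t|\leq4\delta_j$ we have $F_{D'}(t)\geq4D'/\pi^2$. Hence
\[
P(t):=C\delta_j\big(F_{D'}(t-\tfrac14)+F_{D'}(t+\tfrac14)\big)
\]
dominates the indicator of the values which are not clear, and $\int P=2C\delta_j$.

In case ii) we have $g=F_{D_j}(\cdot\mp\frac14)$. The polynomial $P(t):=(1-\cos2\pi(t\mp\frac14))/(8\delta_j^2)$ dominates the indicator of the values which are not marked $\pm$. It satisfies $\int Pg=1/(8\delta_j^2D_j)\leq\delta_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propSign}]
We treat $x_n^+$; the other case only differs by signs. By Lemma \ref{lmFrozen}, the jump measure of $X$ has compensator $\sum_k\Lambda_k\nu_k(X_{t-},\d y)\,\d t$. The kernel is symmetric, there is no Gaussian part, and $\sum\Lambda_k\rho_k<\infty$. Hence $X_t-X_0$ is the absolutely convergent sum of the jumps of $X$.

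The measures $\mu_k$ have disjoint supports. A jump is of \emph{type $k$} if it belongs to the support of $\mu_k$. By Lemma \ref{lmLand}, the jumps of type $k$ occur with an intensity in $[\Lambda_k/2,2\Lambda_k]$. We introduce three events whose complements have small probability, uniformly in $n$ and $\Pbf$.

\smallskip\noindent{\sl Step 1) Short jumps do not disturb coarse registers.} Let $S_k$ be the total length of the jumps of type at least $k$ during $[0,1]$. Then $\Ebf[S_k]\leq C\Lambda_k\rho_k$. Let $C_\Phi$ be the Lipschitz constant of $\Phi$ on $\{|x|\leq2\}$, and set
\[
\Omega_1:=\{S_{k_0}\leq1\}\cap\bigcap_{k\geq k_0}\big\{C_\Phi\,a_{kK}S_{k+1}\leq\Lambda_k^{-2}\big\}.
\]
By Markov's inequality,
\[
\Pbf(\Omega_1^c)\leq C\Lambda_{k_0}\rho_{k_0}+\sum_{k\geq k_0}N_k\,a_{kK}^{1-\omega\theta^K}.
\]
This is small because $\omega\theta^K>1$.

Define the \emph{record} of register $j$ at time $t$ as the value of $\vartheta_j(X)$ just after the last jump of type at most $b(j)$ in $(0,t]$. If there is no such jump, the record is $\vartheta_j(X_0)$. On $\Omega_1$ and up to time $1$, we have $|X_t|\leq2$, and each register stays within $\delta_j$ of its record. Consequently:
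\begin{equation}\label{eqRead}
\begin{aligned}
&\text{if the record of $j$ is marked $+$, then }v_j^+(X_t)=1;\\
&\text{if the record of $j$ is clear, then }v_j^+(X_t)=v_j^-(X_t)=0.
\end{aligned}
\end{equation}
The same holds for left limits.

\smallskip\noindent{\sl Step 2) All jumps follow the rule.} Call a jump of type $k$ from a point $x$, with $|x|\leq3$, \emph{defective} if it belongs to one of the exceptional sets of Lemma \ref{lmLand} for some $j\in I_k$. Defective jumps have intensity at most
\[
C\sum_{k\geq k_0}\Lambda_k\sum_{j\in I_k}\delta_j\leq C\sum_{k\geq k_0}\Lambda_k^{-1}.
\]
So the event $\Omega_2$ that there is no defective jump in $[0,1]$ has a complement of small probability.

\smallskip\noindent{\sl Step 3) The front.} We define an integer-valued process $R$ which depends only on the types of the jumps. It starts from $R_0:=nK$. At a jump of type $k$, with $b:=b(R)$ the current block of $R$:
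\begin{itemize}
\item if $k>b$, then $R$ does not move;
\item if $k=b$, then $R$ is reset to $bK$;
\item if $k<b$ and $R-1\leq\bar kK$, then $R$ decreases by one;
\item if $k<b$ and $R-1>\bar kK$, the jump is called \emph{fatal} and $R$ is killed.
\end{itemize}
The block of $R$ never increases, and $R$ stays at $j_0$ once it gets there. Let $T_b$ be the time spent by $R$ in block $b$, for $k_0<b\leq n$. Jumps of type $b-1$ are never fatal in this block. We claim that $\Ebf[T_b]\leq C/\Lambda_{b-1}$.

In regime (II), the first jump of type $b-1$ takes $R$ out of the block, and the claim follows. In regime (I), consider the successive jumps of type at most $b$. They occur with intensity at least $\Lambda_b/2$. Comparing intensities, each of them is of type $b-1$ with conditional probability at least $1/16$. A run of $K$ jumps of type $b-1$ takes $R$ out of the block. Hence $\Ebf[T_b]\leq2K16^K/\Lambda_b$.

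While $R$ is in block $b$, a fatal jump has type $k<b/2$ in regime (I), and type $k\leq b-2$ in regime (II). The probability that a fatal jump ever occurs is therefore at most
\[
C\sum_{b>k_0}2^{-b/2}\quad\text{in regime (I)},\qquad C\sum_{b>k_0}\frac{\Lambda_{b-2}}{\Lambda_{b-1}}\quad\text{in regime (II)}.
\]
Both sums are small, and so is $\sum_b\Ebf[T_b]$. Let $\Omega_3$ be the event that $R$ is never killed and reaches $j_0$ by time $1/2$. Its complement has small probability.

\smallskip\noindent{\sl Step 4) The front carries the sign.} We show that on $\Omega_1\cap\Omega_2\cap\Omega_3$ the following holds for all $t\leq1$:
\begin{equation}\label{eqInv}
\begin{aligned}
&\text{the records of the registers $R_t$ and $b(R_t)K$ are marked $+$,}\\
&\text{the records of the registers $j$ with $j_0\leq j<R_t$ are clear.}
\end{aligned}
\end{equation}
This is true at time $0$. Only the finitely many jumps of type at most $n$ can affect it, so we argue by induction over these jumps.

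Consider a jump of type $k$ from a point $x$. Let $R$ and $R'$ be the values of the front before and after it. If $k>b(R)$, neither the front nor the records in \eqref{eqInv} change. Suppose that $k\leq b(R)$. Then $R'\in J_k$. The records with $j_0\leq j\leq(k-1)K$ do not change and remain clear. Those with $(k-1)K<j<kK$ are clear after the jump, since it is not defective. The remaining ones are handled by \eqref{eqRead}.

If $k=b(R)$, then $R'=kK$ and $v^+_{kK}(x)=1$. So $\pi^+_{kK}(x)=1$, and the new record of $R'$ is marked $+$.

If $k<b(R)$, then $R'=R-1$. For $kK\leq j<R'$, the registers $j$ and $j+1$ had clear records. So $\pi_j^\pm(x)=0$ and the new record of $j$ is clear. Next, $v^\pm_{R'}(x)=0$ and $v_R^+(x)=1$. So $\pi^+_{R'}(x)=1$ and the new record of $R'$ is marked $+$. Finally, if $b(R')K\neq R'$, then $b(R')K=b(R)K$. This index belongs to $J_k$ because $R'\leq\bar kK$. Its record was marked $+$, so it is marked $+$ again. This proves \eqref{eqInv}.

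On $\Omega_3$ we have $R_t=j_0$ for $t\geq1/2$. By \eqref{eqInv} and \eqref{eqRead}, $h(X_t)=1$ for all $t\in[1/2,1]$ on $\Omega_1\cap\Omega_2\cap\Omega_3$. For large $k_0$ this event has probability at least $3/4$.
\end{proof}

\section{Two sufficient conditions}

The first condition is the counterpart of Theorem \ref{thmMain}. Up to the form of the hypotheses it is due to Kallsen and Kr\"uhner \cite{KK20}, and the short proof that we include follows their idea.

\begin{theorem}[General symbols]\label{thmWiener}
If $q$ is of relative class $\rmC^s$ with $s>d/2$, then its martingale local problem is well-posed.
\end{theorem}

The exponents $\psi$ of Section 3 have long plateaus. The second condition shows that the dimension plays no role when the symbol follows a single power.

\begin{theorem}[Symbols of a fixed order]\label{thmHolder}
Let $0<\kappa\leq\alpha\leq2$. Assume that, locally uniformly in $x$,
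\begin{equation}\label{eqOrder}
|q(x,\xi)|\leq C(|\xi|^\kappa+|\xi|^\alpha)\ \text{ for all }\xi,\qquad\Re q(x,\xi)\geq c|\xi|^\alpha\ \text{ for large }|\xi|.
\end{equation}
If $q$ is of relative class $\rmC^s$ for some $s>0$, then its martingale local problem is well-posed.
\end{theorem}

\begin{example}[L\'evy-driven equations]
Let $Y$ be any L\'evy process whose exponent $\psi$ satisfies \eqref{eqOrder}. Its L\'evy measure may be purely atomic. Let $\sigma$ be a locally H\"older continuous field of invertible matrices. The equation $\d X_t=\sigma(X_{t-})\,\d Y_t$ has the symbol $\psi(\sigma(x)^\top\xi)$. The L\'evy--Khintchine formula and the Cauchy--Schwarz inequality give
\[
|\psi(\xi+\zeta)-\psi(\xi)|\leq|\psi(\zeta)|+2|\psi(\xi)\psi(\zeta)|^{1/2}.
\]
So this symbol is of relative class $\rmC^s$ for some $s>0$. Hence the martingale local problem is well-posed and the Euler scheme converges.
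\end{example}

Both proofs start by freezing the symbol. Fix $x_0$ and a small $r>0$, and set
\[
q_0:=q(x_0,\cdot),\qquad p(x,\xi):=\chi\Big(\frac{x-x_0}r\Big)\big(q(x,\xi)-q_0(\xi)\big).
\]
Then $q_0+p$ is a symbol. It agrees with $q$ near $x_0$ and does not depend on $x$ outside a compact set. Let $\widetilde L$ be its operator. Take two solutions for $q_0+p$ with the same initial law, and let $m$ be the difference of their potential measures $\int_0^\infty e^{-\lambda t}\Pbf(X_t\in\cdot)\,\d t$. By Lemma \ref{lmFrozen},
\begin{equation}\label{eqPot}
\int(\lambda u-\widetilde Lu)\,\d m=0\qquad\text{for all }u\in\rmC_b^\infty.
\end{equation}
By uniqueness of Laplace transforms and Lemma \ref{lmLoc}, it suffices to find $r$ such that \eqref{eqPot} forces $m=0$ for all $\lambda\in[1,2]$.

For $F(z)=\int e^{iz\cdot y}k(y)\,\d y$ we write $\|F\|_A:=\|k\|_{{\rm L}^1}$. This norm is invariant under translations and dilations.

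\begin{proof}[Proof of Theorem \ref{thmWiener}]
The function $z\mapsto p(x_0+rz,\xi)$ is supported in $\{|z|\leq3\}$, and its $\rmC^s$ norm is at most $Cr^{s\wedge1}(1+|q_0(\xi)|)$. Since $s>d/2$, the Cauchy--Schwarz inequality and Plancherel's theorem give the same bound for its $A$-norm. As $\Re q_0\geq0$, we have $|\lambda+q_0|\geq(1+|q_0|)/2$. So, for small $r$,
\[
\|p(\cdot,\xi)\|_A\leq\tfrac12|\lambda+q_0(\xi)|\qquad\text{for all }\xi.
\]
Let $\widehat m(\xi):=\int e^{i\xi\cdot x}m(\d x)$. Taking $u=e^{i\xi\cdot x}$ in \eqref{eqPot}, we get
\[
|\lambda+q_0(\xi)|\,|\widehat m(\xi)|=\Big|\int e^{i\xi\cdot x}p(x,\xi)\,m(\d x)\Big|\leq\|p(\cdot,\xi)\|_A\sup|\widehat m|.
\]
Thus $\sup|\widehat m|\leq\frac12\sup|\widehat m|$, and $m=0$.
\end{proof}

For Theorem \ref{thmHolder} we need to turn uniform bounds on symbols into bounds on operators.

\begin{lemma}\label{lmInterp}
Let $\varphi\in\rmC_c^\infty(\R^d)$, and let $Q,Q'$ be L\'evy exponents bounded in modulus by $C_0(|\xi|^\kappa+|\xi|^\alpha)$. Put $\tau:=\kappa/(\kappa+d)$. There is a constant $C=C(\varphi,C_0,\kappa,\alpha,d)$ such that, for all $t\geq0$,
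\[
\|\varphi(Q-Q')\|_A\leq C\sup|\varphi(Q-Q')|^\tau,\qquad\|\varphi e^{-tQ}\|_A\leq C(1+t)\sup|\varphi e^{-tQ}|^\tau.
\]
\end{lemma}

\begin{proof}
Let $F(\xi)=\int e^{i\xi\cdot y}k(y)\,\d y$ vanish outside the support of $\varphi$, and let $M:=\int|y|^{\kappa/2}|k(y)|\,\d y$. Split the integral of $|k|$ at $|y|=R$ and use Plancherel's theorem on the inner part. This gives $\|F\|_A\leq CR^{d/2}\sup|F|+R^{-\kappa/2}M$. Optimising in $R$,
\[
\|F\|_A\leq C\,M^{1-\tau}\sup|F|^\tau.
\]
The bound on $Q$ controls its L\'evy triplet. By the truncation inequality, its L\'evy measure satisfies $\nu(|y|>R)\leq CR^{-\kappa}$ for $R\geq1$. Hence $\int_{|y|>1}|y|^{\kappa/2}\nu(\d y)\leq C$.

For $F=\varphi Q$, the kernel $k$ is obtained by applying the generator of the L\'evy process to a fixed Schwartz function, so $M\leq C$. The same is true for $\varphi Q'$. For $F=\varphi e^{-tQ}$, the kernel is the convolution of a fixed Schwartz function with the law of $Y_t$. Since $\kappa/2\leq1$, subadditivity gives $\Ebf|Y_t|^{\kappa/2}\leq C(1+t)$, so $M\leq C(1+t)$.
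\end{proof}

\begin{proof}[Proof of Theorem \ref{thmHolder}]
We may assume $s<1$. Constants do not depend on $r$, nor on $\lambda\in[1,2]$. For all $x,x'\in\R^d$,
\begin{equation}\label{eqpHol}
|p(x,\xi)-p(x',\xi)|\leq C\,(r\wedge|x-x'|)^s\,(1+|\xi|^\alpha).
\end{equation}
Put $\sigma:=s\tau/2$, and let $g\in\rmC^\sigma(\R^d)$ with $\|g\|_{\rmC^\sigma}\leq1$. Let $g=\sum_{j\geq0}g_j$ be its Littlewood--Paley decomposition. The spectrum of $g_j$ lies in $\{|\xi|\leq2^{j+1}\}$, and also in $\{|\xi|\geq2^{j-1}\}$ if $j\geq1$. Moreover $\|g_j\|_\infty\leq C2^{-j\sigma}$.

Let $u_j:=(\lambda+q_0(D))^{-1}g_j$. This is the convolution of $g_j$ with a measure of mass $1/\lambda$, so $u_j\in\rmC_b^\infty$. We claim that
\begin{equation}\label{equj}
\|u_j\|_\infty\leq C2^{-j(\alpha+\sigma)}.
\end{equation}
Only large $j$ need attention. Take $\varphi$ equal to $1$ on $\{1/2\leq|\xi|\leq2\}$ and vanishing near $0$. The exponent $Q:=2^{-j\alpha}q_0(2^j\,\cdot)$ satisfies the assumption of Lemma \ref{lmInterp} uniformly in $j$, and $\Re Q\geq c$ on the support of $\varphi$. Therefore
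\[
\Big\|\frac{\varphi(2^{-j}\,\cdot)}{\lambda+q_0}\Big\|_A\leq2^{-j\alpha}\int_0^\infty\|\varphi e^{-tQ}\|_A\,\d t\leq C2^{-j\alpha},
\]
which gives \eqref{equj}.

Denote by $p_x(D)$ the translation invariant operator with multiplier $p(x,\cdot)$. The function $p(x,\cdot)-p(x',\cdot)$ is a difference of two L\'evy exponents. Apply Lemma \ref{lmInterp} after the same rescaling, now with $\varphi=1$ on $\{|\xi|\leq2\}$. By \eqref{eqpHol}, for every bounded $u$ with spectrum in $\{|\xi|\leq2^{j+1}\}$,
\[
\|p_x(D)u-p_{x'}(D)u\|_\infty\leq C\,2^{j\alpha}(r\wedge|x-x'|)^{2\sigma}\|u\|_\infty.
\]
Taking $x'$ far away, we also get $\|p_x(D)u\|_\infty\leq C2^{j\alpha}r^{2\sigma}\|u\|_\infty$.

Set $T_jg(x):=(p_x(D)u_j)(x)$. Bernstein's inequality gives $\|\nabla u_j\|_\infty\leq C2^j\|u_j\|_\infty$. Combining the last bounds with \eqref{equj}, we obtain
\[
|T_jg(x)|\leq Cr^\sigma2^{-j\sigma},\qquad
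|T_jg(x)-T_jg(x')|\leq Cr^\sigma2^{-j\sigma}\Big(|x-x'|^\sigma+1\wedge2^j|x-x'|\Big).
\]
Summing over $j$, the operator $T:=\sum_jT_j$ has norm at most $Cr^\sigma$ on $\rmC^\sigma(\R^d)$. For small $r$, the operator ${\rm id}+T$ is therefore onto.

Finally, $\lambda u_j-\widetilde Lu_j=g_j+T_jg$. We insert this in \eqref{eqPot} and sum the uniformly convergent series. This gives $\int(g+Tg)\,\d m=0$ for every $g\in\rmC^\sigma(\R^d)$, so $m=0$.
\end{proof}

\appendix
\section*{Appendix}
\stepcounter{section}

Here are the standard results quoted in the previous sections.

\begin{lemma}[cf. \cite{Ho98}, Chapter 3, and \cite{JS03}, Theorem II.2.42]\label{lmFrozen}
Let $q$ be a symbol which does not depend on $x$ outside a compact set. Then the solutions of its martingale local problem do not explode, and $u(X_t)-\int_0^tLu(X_v)\,\d v$ is a martingale for every $u\in\rmC_b^\infty$. Under each solution, $X$ is a semimartingale whose differential characteristics at time $t$ are the L\'evy triplet of $q(X_{t-},\cdot)$. The solutions whose starting point lies in a given compact set form a weakly compact set.
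\end{lemma}

\begin{lemma}[cf. \cite{EK86}, Theorem 4.4.2 and Section 4.6, and \cite{GH17}]\label{lmLoc}
If any two solutions with the same initial law have the same one-dimensional marginals, then the martingale local problem is well-posed. If each point has a neighbourhood on which $q$ coincides with a symbol whose problem is well-posed, then the problem for $q$ is well-posed.
\end{lemma}

\begin{lemma}[van der Corput, cf. \cite{St93}, Chapter VIII, \S1.2]\label{lmVdC}
Let $\phi$ be real and smooth on $[a,b]$ with $|\phi''|\geq\lambda>0$, and let $f$ be smooth. Then, with an absolute constant $C$,
\[
\Big|\int_a^be^{i\phi(t)}f(t)\,\d t\Big|\leq C\lambda^{-1/2}\Big(|f(b)|+\int_a^b|f'(t)|\,\d t\Big).
\]
\end{lemma}

\end{document}
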